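# Universality of reducibility-loss curves in quasi-periodically forced period doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabassa, Jorba and Tatjer showed, conditionally, that two curves of reducibility loss issue from the superstable parameters of a forced period-doubling cascade. We prove that these curves exist on the natural scale of the cascade and that, after rescaling, they are exponentially close to universal curves. No conjecture and no Diophantine condition is needed. For the forced logistic map the result holds for every frequency. For arbitrary analytic forcing and almost every frequency, the difference of the two slopes grows at the exact rate $\alpha^2/\delta$, where $\alpha,\delta$ are Feigenbaum's constants.

## 1. Introduction

Consider the skew product $(\theta,x)\mapsto(\theta+\omega,f_{\mu,\varepsilon}(\theta,x))$, with $\theta\in\mathbb R/\mathbb Z$ and $f_{\mu,0}=f_\mu$ independent of $\theta$. Write $e(\theta)=e^{2\pi i\theta}$ and $e_l(\theta)=e(l\theta)$.

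A superstable cycle of period $N$ continues to an attracting curve $X$ with $X(\theta+N\omega)=f^N(\theta,X(\theta))$. Its *multiplier* is the function $\partial_xf^N(\theta,X(\theta))$. For Diophantine $\omega$, a curve whose multiplier is not identically zero is reducible exactly when the multiplier has no zero [7].

Near a transversal superstable parameter, the multiplier has a zero exactly in a wedge $\mu^-(\varepsilon)\le\mu\le\mu^+(\varepsilon)$, $\varepsilon\ge0$ (see §2.3). We call $\mu^\pm$ *reducibility-loss curves* if along them, for $\varepsilon>0$, the multiplier has exactly one zero, this zero is double, and the $\mu$-derivative there is nonzero. This definition makes sense for every real $\omega$.

### 1.1 Previous results

The main theorem of [1] (Theorem 3.8) produces germs of two such curves at the superstable parameter $\mu_n$ of period $2^n$, for large $n$. It assumes that $\omega$ is Diophantine, that a conjecture on the renormalization operator holds, and that a nondegeneracy condition holds for every $n$. The best existence result I know is in [4]. It needs no conjecture, but it assumes generic conditions and is local at each superstable parameter.

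The computations in [6] suggest much more for forcing with one harmonic. If $\sigma_n(\omega)$ is the slope of the $n$-th curve, then:

- $\sigma_n(\omega)/\sigma_{n-1}(\omega)$ does not converge, but is asymptotically independent of the family;
- $\sigma_n(\omega)/\sigma_{n-1}(2\omega)$ converges;
- the self-similarity extends to $\varepsilon>0$.

The explanation of the first two observations in [2, 3] rests on four conjectures; see also [5]. The linearized operator involved had been studied non-rigorously in [8, 9]. To my knowledge, none of the three observations has been proved.

### 1.2 New results

Let $g$ be the Feigenbaum function. Put $a=g(1)$, $\alpha=1/a=-2.5029\ldots$ and $\delta=4.6692\ldots$. Let $U=\{x\in\mathbb C:|x^2-1|<5/2\}$, and let $H$ be the space of bounded holomorphic functions on $U$. We renormalize with a frozen scale:
$$Rf(x)=a^{-1}f(f(ax)).$$

A real analytic family $f_{\mu,\varepsilon}$ is **admissible** if the following hold.

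1. It is holomorphic and bounded for $(\mu,\varepsilon)$ near $0$, $\theta$ in a strip, and $x$ in a domain $U_0\ni0$. The map $f_0$ is even.
2. For some $k_0$, the composition $R^{k_0}f_0$ is defined on $U$, with intermediate points in a compact subset of $U_0$. Moreover $R^kf_0\to g$ exponentially fast in $H$.
3. $\delta^{-k}\partial_\mu R^kf_\mu|_{\mu=0}$ does not tend to $0$.

Conditions 2 and 3 hold, after a linear rescaling of $x$, whenever the unforced family crosses Feigenbaum's stable manifold transversally at $\mu=0$. Indeed, the usual scale factors converge exponentially to $a$, so freezing them only introduces a convergent rescaling. The forcing need not be even in $x$. We choose the sign of $\mu$ so that the superstable parameters $\mu_n\asymp\delta^{-n}$ are positive.

**Theorem 1 (universal curves).** *There are a continuous function $S:\mathbb R\to(0,\infty)$ and functions $\Gamma_\Omega(\tau)=\tau+O(\tau^2)$, $\Omega\in\mathbb R$, holomorphic and uniformly bounded on a fixed disc, with the following property.*

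*Let $f$ be admissible, with $\partial_\varepsilon f_{0,0}=\operatorname{Re}(V(x)e(\theta))$ and $V\not\equiv0$. Then there is a continuous function $K\ge0$, positive almost everywhere, such that if $K(\omega)>0$ there are $r>0$, $\kappa<1$ and $n_0$ as follows. For $n\ge n_0$ put*
$$\tau=K(\omega)\,S(2^n\omega)\,\varepsilon/\mu_n .$$
*Two analytic reducibility-loss curves issue from $(\mu_n,0)$. They exist for $0\le\tau\le r$, and*
$$\mu_n^\pm(\varepsilon)=\mu_n\bigl(1+\Gamma_{2^n\omega}(\pm\tau)+O(\kappa^n\tau)\bigr).\tag{1}$$
*The constants are locally uniform in $\omega$ on $\{K>0\}$.*

In particular, the slopes $\sigma_n^\pm=(\mu_n^\pm)'(0^+)$ satisfy
$$\sigma_n^\pm(\omega)=\pm K(\omega)S(2^n\omega)\,(1+O(\kappa^n)).$$
So $\sigma_n^+(\omega)/\sigma_{n-1}^+(\omega)$ is asymptotically independent of the family. If also $K(2\omega)>0$, then
$$\sigma_n^+(\omega)/\sigma_{n-1}^+(2\omega)\to K(\omega)/K(2\omega).$$
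In that case, by (1), the map $(\mu,\varepsilon)\mapsto(\delta\mu,\ \delta\varepsilon K(\omega)/K(2\omega))$ carries the curves for $(n,\omega)$ to those for $(n-1,2\omega)$, with exponentially small relative error.

**Theorem 2 (arbitrary forcing).** *Let $f$ be admissible, and suppose that $\partial_\varepsilon f_{0,0}$ is not independent of $\theta$. For all large $n$ and all $\omega$, the wedge at $\mu_n$ and its slopes $\sigma_n^\pm$ exist. For almost every $\omega$,*
$$\lim_{n\to\infty}(\sigma_n^+-\sigma_n^-)^{1/n}=\alpha^2/\delta=1.3416\ldots$$

**Theorem 3 (the forced logistic map).** *Consider the two families*
$$\nu x(1-x)+\varepsilon\cos2\pi\theta\qquad\text{and}\qquad \nu x(1-x)(1+\varepsilon\cos2\pi\theta).$$

*(a) In affine coordinates both are admissible at the Feigenbaum parameter, and $K(\omega)>0$ for every real $\omega$.*

*(b) Let $\nu\in[2,4]$ be superstable of any period $N$, and let $\omega$ be any real number. Put $z=e(\omega)$, $c=\nu/2-\nu^2/4$, $Q(y)=y^2+c$ and $\Pi(z)=\sum_{j=0}^{N-1}z^j/(Q^j)'(c)$. Two analytic reducibility-loss curves issue from $(\nu,0)$. Their slopes are finite and nonzero. For the two families they are, respectively,*
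$$\pm\frac{2\nu}{\nu-1}\left|\frac{\Pi(z)}{\Pi(1)}\right|\qquad\text{and}\qquad\pm\frac{\nu}{\nu-1}\left|\frac{\nu-z}{2-z}\right|\left|\frac{\Pi(z)}{\Pi(1)}\right|.$$

For $N=2$ and the golden mean these formulas give $8.1608$ and $5.8329$, in agreement with the tables of [6].

The nonvanishing of $\Pi$ on the circle is a form of Thurston's contraction principle, which is known [15, 16, 17]. The main new results are Theorems 1, 2 and 3(a). The injectivity conjecture of [1] is neither used nor decided here.

## 2. Preliminaries

### 2.1 Facts about the unforced map

We use the following known results. They are the only computer-assisted input.

**(F1)** [10, 11] The function $g(x)=G(x^2)$ is holomorphic for $|x|^2<8$, with $g(0)=1$ and $Rg=g$. The closures of $aU$ and $g(aU)$ lie in $U$. On even maps normalized by $f(0)=1$, the doubling operator is hyperbolic at $g$. Its only unstable eigenvalue is $\delta$, and it is simple.

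**(F2)** (A crude form of Lanford's enclosure [10]; see also [11].) Write $G(t)=1+\sum_{j\ge1} G_jt^j$. To within $10^{-7}$, the coefficients $G_1,\dots,G_7$ are
$$-1.5276330,\quad 0.1048152,\quad 0.0267057,\quad -0.0035274,\quad 0.0000816,\quad 0.0000253,\quad -0.0000026,$$
and $\sum_{j\ge8}|G_j|\,2.4^j<10^{-3}$. We put $b=-G_1$.

**(F3)** [10, 12, 13] The quadratic family crosses the stable manifold of $g$ transversally. The unstable manifold contains a map with a superstable 2-cycle. Hence it contains maps arbitrarily close to $g$ with superstable cycles of period a power of two.

### 2.2 Function spaces

Fix $\varrho\in(0,1]$ so small that the strip $|\operatorname{Im}\theta|\le\varrho/2\pi$ lies strictly inside the strip of analyticity of the family. Let $\mathcal W$ be the space of series $y=\sum y_le_l$, with $y_l\in H$ and
$$\|y\|=\sum\|y_l\|e^{\varrho|l|}<\infty.$$
Let $\mathcal A$ be the scalar version. Both are Banach algebras, and real translations of $\theta$ act on them isometrically. Put
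$$R_\omega f(\theta,x)=a^{-1}f(\theta+\omega,f(\theta,ax)),\qquad R^n_\omega=R_{2^{n-1}\omega}\circ\dots\circ R_\omega .$$
Thus $R_\omega^nf(\theta,x)=a^{-n}f^{2^n}(\theta,a^nx)$.

Expand the outer $f$ in its Taylor series at $g(ax)$. By (F1) and Cauchy's estimates, the $j$-th term has norm at most $\|f\|(\|f-g\|/d)^j$ for a fixed $d>0$. So $R_\omega$ is holomorphic and bounded on a ball about $g$ in $\mathcal W$, uniformly in $\omega$.

At a map $h$ independent of $\theta$, the derivative of $R_\omega$ acts on the $l$-th Fourier coefficient by $L^h_{e(l\omega)}$, where
$$L^h_zV(x)=a^{-1}\bigl[h'(h(ax))V(ax)+zV(h(ax))\bigr].$$
We allow all $|z|\le1$. Write $L_z=L_z^g$ and $L_z^k=L_{z^{2^{k-1}}}\cdots L_z$.

The same Taylor argument applies to the first $k_0$ renormalizations of an admissible family. These steps only change constants, so we write the proofs as if $k_0=0$. The constants $C$ and $\kappa<1$ may change from line to line.

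### 2.3 The local picture

This subsection is a version of the local theory of [1, 4]. Let $h$ be even. Suppose its nondegenerate critical point $0$ lies on a cycle $P$ of period $N$ that contains no other critical point.

For $f$ near $h$, the contraction principle gives unique small $X,Z\in\mathcal A$ with
$$X(\theta+N\omega)=f^N(\theta,X(\theta)),\qquad \partial_xf(\theta,Z(\theta))=0.$$
The function $\Psi(f)=X-Z$ is holomorphic and bounded, uniformly in $\omega$. The multiplier equals $\Psi(f)$ times a nowhere vanishing function. Renormalization preserves the multiplier and divides $\Psi$ by $a$.

Given $V$ and $z=e(\omega)$, there is a unique $\beta:P\to\mathbb C$ with
$$z\beta(h(x))=h'(x)\beta(x)+V(x)\qquad(x\in P),\tag{2}$$
because $h'(0)=0$. Put $\ell^h_z(V)=\beta(0)$. Equation (2) is the linearized invariance equation. So, for even $V$,
$$D\Psi(h)[Ve_1]=\ell_z^h(V)\,e_1 .$$
Applying (2) twice shows that, for even $N$, the function $a^{-1}\beta(ax)$ solves (2) for the data $(Rh,L^h_zV,z^2)$.

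Now take a family passing through $h$ at $(\mu_0,0)$, with $\partial_\mu\Psi\ne0$ there. By the implicit function theorem, $\Psi(\theta)=0$ if and only if $\mu=\mu_0+\varepsilon E(\theta,\varepsilon)$, with $E$ analytic. The wedge is therefore bounded by
$$\mu^+=\mu_0+\varepsilon\max_\theta E,\qquad \mu^-=\mu_0+\varepsilon\min_\theta E .$$
Its slopes are the maximum and minimum of $E(\cdot,0)=-\partial_\varepsilon\Psi/\partial_\mu\Psi$.

If $E(\cdot,0)$ is a nonzero first harmonic, then for small $\varepsilon$ the function $E(\cdot,\varepsilon)$ has exactly two critical points, both nondegenerate. In that case $\mu^\pm$ are analytic reducibility-loss curves.

## 3. The linearized renormalization

Put $V_*(x)=G'(x^2)$, $m=3.75$ and $M=8.8$. We shall use the inequalities
$$|\alpha|<m<\delta,\qquad M<m^2.$$

**Proposition 4.** *There are functionals $\lambda_z\in H^*$ and numbers $\rho(z)$, continuous for $|z|\le1$ and holomorphic for $|z|<1$, such that*
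$$\lambda_z(V_*)=1,\qquad\lambda_{z^2}L_z=\rho(z)\lambda_z,\qquad m\le|\rho(z)|\le M.$$
*The function $\rho$ is Lipschitz, $\rho(0)=\alpha^2$, $\rho(1)=\delta$, and $\lambda_0(V)=-V(0)/b$. Put*
$$\Lambda_k(z)=\prod_{j<k}\rho(z^{2^j}),\qquad u_k(z)=L_z^kV_*/\Lambda_k(z).$$
*Then $\|u_k(z)\|\le C$ and*
$$\|L_z^kV-\lambda_z(V)\Lambda_k(z)u_k(z)\|\le C|\alpha|^k\|V\|.\tag{3}$$

*Proof.* **Step 1: coordinates.** First let $V$ be even, and write $V(x)=G'(t)v(t)$ with $t=x^2\in[0,1]$. (For $z=1$, invariant cones in coordinates of this kind were found by Eckmann and Epstein [14].)

Put $\psi(t)=G(a^2t)^2$ and $w=-1/\psi'>0$. The fixed point equation reads $G\circ\psi=aG$. It gives $G'(1)=\alpha/2$, and it shows that $L_z$ acts on $v$ by
$$T_zv(t)=\alpha^2v(a^2t)-z\,w(t)\,v(\psi(t)).$$

Let $Y=G/G'$ and $s_z(t)=zY(t)-2t$. The identities $\alpha^2Y(a^2t)=2\psi/\psi'$ and $Y(\psi)/\psi'=Y$ give
$$T_zs_z=s_{z^2}.$$

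Write $\Delta v=v(1)-v(0)$. Since $Y(0)=-1/b$ and $Y(1)=2a^2$, we have $0.973<\Delta Y<0.975$. Hence $|\Delta s_z|>1$. So every $v\in C^2[0,1]$ can be written uniquely as
$$v=ks_z+c+\varphi,\qquad k,c\in\mathbb C,\quad\varphi(0)=\varphi(1)=0.$$
Explicitly,
$$k=\frac{\Delta v}{\Delta s_z},\qquad c=v(0)-\chi(z)\Delta v,\qquad\varphi''=v''-kzY'',\qquad\chi(z)=\frac{z}{b(2-z\Delta Y)}.\tag{4}$$
The Möbius map $\chi$ sends the closed unit disc into the disc with diameter $[-0.221,\,0.64]$.

We use the norm $\|\varphi\|=\max|\varphi''|$. Then $|\varphi(t)|\le\frac12t(1-t)\|\varphi\|$ and $|\varphi'|\le\frac12\|\varphi\|$. Modulo $s_z$ in the source and $s_{z^2}$ in the target, $T_z$ takes the form
$$(c,\varphi)\mapsto(A_zc+B_z\varphi,\ C_zc+D_z\varphi).$$

**Step 2: bounds on the four entries.** From (F2) we obtain:

- $0.1596<a^2<0.1597$ and $1.5276<b<1.5277$;
- on $[0,1]$: $0\le G''\le0.34$, $0\le G'''\le0.17$ and $|G'|>1.25$;
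- on $[0,a^2]$: $G\ge0.756$ and $|G'|\ge1.489$.

So $\mathcal N=-G''/G'$ satisfies $0\le\mathcal N\le0.272$, and $\mathcal N'=G'''/|G'|+\mathcal N^2$ lies in $[0,0.21]$.

We have $|Y|\le0.8$, so $Y'=1+Y\mathcal N>0$. Thus $-0.655\le Y\le0.32$, and
$$|Y''|=|\mathcal N+Y(\mathcal N^2+\mathcal N')|\le0.37 .$$

Put $p_1=a^2(|G'|/G)(a^2t)\le0.323$ and $p_2=a^2\mathcal N(a^2t)\le0.044$. Then
$$w'/w=p_1+p_2\in[0,0.367],\qquad w''/w=2p_1^2+p_1p_2+p_2^2+a^4\mathcal N'(a^2t)\in[0,0.231].$$
Also $|\psi'|\le0.488$, $2.049\le w(0)\le2.051$ and $w\le2.785$. Hence $0\le\Delta w\le0.74$ and $|w''|\le0.65$.

Apply (4), with $z^2$ in place of $z$, to $T_z1=\alpha^2-zw$. This gives $A_z=\alpha^2-z\bigl(w(0)-\chi(z^2)\Delta w\bigr)$, and
$$|A_z-\alpha^2|\le2.051+0.221\cdot0.74<2.25,\qquad\|C_z\|\le0.65+0.74\cdot0.37<1 .$$

Now let $\|\varphi\|\le1$ and $v=T_z\varphi$. Then $v(0)=0$ and $|\Delta v|\le(1-a^2)/2+2.785/8<0.77$. Since $w\psi'=-1$,
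$$v''=a^2\varphi''(a^2t)-z\bigl[w''\varphi(\psi)-(w'/w)\varphi'(\psi)-\psi'\varphi''(\psi)\bigr].$$
Therefore $|v''|\le0.16+0.65/8+0.367/2+0.488<0.92$. By (4),
$$\|B_z\|\le0.64\cdot0.77<0.5,\qquad\|D_z\|\le0.92+0.77\cdot0.37<1.25 .$$

**Step 3: the invariant functional.** We look for $\lambda_z=c+\eta_z\varphi$. The relation $\lambda_{z^2}T_z=\rho(z)\lambda_z$ becomes
$$\rho(z)=A_z+\eta_{z^2}C_z,\qquad \eta_z=\frac{B_z+\eta_{z^2}D_z}{A_z+\eta_{z^2}C_z}.$$
Suppose $\|\eta_{z^2}\|\le1/4$. Then the denominator is within $2.5$ of $\alpha^2$, so its modulus lies in $[m,M]$. The quotient has norm at most $(0.5+1.25/4)/m<1/4$. Its derivative with respect to $\eta_{z^2}$ has norm at most $(1.25+0.25)/m=0.4$.

So iteration from $\eta=0$ converges uniformly to a solution, continuous on the closed disc and holomorphic inside. One iteration replaces a Lipschitz constant $\ell$ in $z$ by at most $C+0.8\,\ell$. Hence $\eta$ and $\rho$ are Lipschitz.

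At $z=0$ we have $A_0=\alpha^2$ and $B_0=C_0=0$. So $\eta_0=0$, which gives the stated values of $\rho(0)$ and $\lambda_0$.

Under $T_z$, the component $\varphi$ becomes $\lambda_z(v)C_z+(D_z-C_z\eta_z)\varphi$, and $\|D_z-C_z\eta_z\|\le1.5$. The coefficient of $s_z$ changes by $O(|c|+\|\varphi\|)$. So the $k$-th iterate of $v$ is $O(1.5^k)$ when $\lambda_z(v)=0$, and the $k$-th iterate of $1$ is $O(|\Lambda_k(z)|)$.

**Step 4: the norm of $H$.** The function $L_zV$ involves only the values of $V$ on a compact subset of $U$. By Montel's theorem and the identity theorem,
$$\|L_zV\|\le\tfrac12\|V\|+C\max_{[0,1]}|V| .$$
Iterating this inequality transfers the bounds of Step 3 to $H$. Thus $u_k$ is bounded, and (3) holds for even $V$ with $1.5^k$ in place of $|\alpha|^k$.

The derivative of the normalized doubling operator is $L_1$ modulo its fixed vector $g-xg'$. So $L_1$ has an even eigenvector with eigenvalue $\delta$. By the bound just proved, $\lambda_1$ does not vanish on it. Hence $\rho(1)=\delta$.

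**Step 5: odd parts.** For general $V$, let $V_k^{e}$ and $V^{o}_k$ be the even and odd parts of $L^k_zV$, and put $z_k=z^{2^k}$. Since $g'(1)=\alpha$,
$$V^{o}_k(x)=a^{-k}V_0^{o}(a^kx)\prod_{j=1}^kg'(g(a^jx))=O(|\alpha|^k\|V\|).$$
Hence $V^{e}_{k+1}=L_{z_k}V^{e}_k+F_k$, where $F_k$ is even and $O(|\alpha|^k\|V\|)$.

Because $|\alpha|<m$, we can define $\lambda_z(V)=\lim\lambda_{z_k}(V^{e}_k)/\Lambda_k(z)$, and
$$\lambda_{z_k}(V^{e}_k)=\Lambda_k(z)\lambda_z(V)+O(|\alpha|^k\|V\|).$$
Apply the even case to $V_0^{e}$ and to each $F_j-\lambda_{z_{j+1}}(F_j)u_{j+1}(z)$, and sum. This gives
$$V^{e}_k=\lambda_{z_k}(V^{e}_k)\,u_k(z)+O(|\alpha|^k\|V\|),$$
which proves (3). The other properties of $\lambda_z$ pass to the limit; note that $F_k=0$ when $z=0$. ∎

All these objects respect complex conjugation.

Now let $f=f_0$ come from an admissible family, or let $f=g$. Put $g_k=R^kf$. The image of $V$ under $k$ steps of the linearization along this orbit is
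$$V^{(k)}(x)=\sum_{j<2^k}z^jw_j(x)V(f^j(a^kx)),\qquad w_j(x)=a^{-k}(f^{2^k-1-j})'(f^{j+1}(a^kx)).\tag{5}$$

**Lemma 5.** *There are bounded functionals $\lambda^f_z$, continuous for $|z|\le1$ and holomorphic inside, such that*
$$V^{(k)}=\Lambda_k(z)\bigl(\lambda^f_z(V)u_k(z)+O(\kappa^k\|V\|)\bigr).$$
*The same holds, with uniform constants, starting from any $g_j$. Moreover*
$$\lambda_z^{g_j}=\lambda_z+O(\kappa^j),\qquad\Lambda_k(z)\lambda^f_z(V)=\lambda^{g_k}_{z^{2^k}}(V^{(k)}).\tag{6}$$
*If $V\not\equiv0$, then $\lambda^f_z(V)\neq0$ for almost every $z$ on the unit circle.*

*Proof.* We have $\|L^{g_j}_z-L_z\|\le C\kappa^j$ and $\|L_z^i\|\le C|\Lambda_i(z)|$. Variation of constants and Gronwall's inequality give $\|V^{(k)}\|\le C|\Lambda_k(z)|\|V\|$. They then give, for $j\le k$,
$$V^{(k)}=L^{k-j}_{z_j}V^{(j)}+O(\kappa^j|\Lambda_k(z)|\|V\|).$$
So $\lambda_{z_k}(V^{(k)})/\Lambda_k(z)$ converges exponentially fast. Call the limit $\lambda_z^f(V)$. Then (6) holds, and the asymptotic formula follows from (3) with $j=\lfloor k/2\rfloor$.

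For the last claim, note that the nonzero points $f^{2^k}(0)=a^kg_k(0)$ tend to $0$. So $V(f^j(0))\ne0$ for some $j$. Take $k$ large, with $2^k>j$.

At $z=0$, each linearized step multiplies the value at $x=0$ by a constant. So $\lambda_0^{g_k}$ is a multiple of evaluation at $0$, and it is nonzero by (6). Also $w_j(0)\ne0$, because $g_k''(0)\ne0$.

By (5) and (6), the coefficient of $z^j$ in $\Lambda_k(z)\lambda^f_z(V)$ is a nonzero multiple of $w_j(0)V(f^j(0))$. So $z\mapsto\lambda_z^f(V)$ is a nonzero element of the disc algebra. Such a function is nonzero almost everywhere on the circle. ∎

## 4. Nonlinear universality

With $z=e(\omega)$, put
$$\|y\|_n=\sum_l|\Lambda_n(z^l)|\,\|y_l\|e^{\varrho|l|},\qquad \Xi_n(y)=\sum_l\Lambda_n(z^l)\lambda^f_{z^l}(y_l)\,e_l\in\mathcal A .$$

**Proposition 6.** *There are $r_1>0$ and uniformly bounded holomorphic maps $W_\Omega:\{\xi\in\mathcal A:\|\xi\|<r_1\}\to\mathcal W$, $\Omega\in\mathbb R$, with the following property. Fix $f$ as in Lemma 5, and $B>0$. Suppose*
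$$\|y\|_n\le B,\qquad\|x-y\|\le Bm^{-2n},\qquad\|\Xi_n(y)\|<r_1.$$
*If $n$ is large, then $R^n_\omega(f+x)$ is defined and*
$$R^n_\omega(f+x)=W_{2^n\omega}(\Xi_n(y))+O(\kappa^n),\tag{7}$$
*uniformly in $\omega,x,y$.*

*The maps $W_\Omega$ are real, commute with translations of $\theta$, and take values that are even in the space variable. Also $W_\Omega(0)=g$ and, for small $\xi$,*
$$R_\Omega W_\Omega(\xi)=W_{2\Omega}\Bigl(\sum_l\rho(e(l\Omega))\xi_le_l\Bigr).\tag{8}$$

*Proof.* For $\Omega=2^n\omega$, define the model
$$W^n_\Omega(\xi)=R^n_\omega\Bigl(g+\sum_l\frac{\xi_l}{\Lambda_n(z^l)}V_*e_l\Bigr).$$
We first prove (7) with $W^n$ in place of $W$.

*The linear regime.* Let $x^k=R_\omega^k(f+x)-g_k$, and let $y^k$ be the image of $y$ under $k$ linearized steps. By Lemma 5, $\|y^k\|\le CBm^{k-n}$, and any $j$ consecutive linearized steps have norm at most $CM^j$.

As long as $\|x^i\|\le2CBm^{i-n}$ for $i<k$, variation of constants gives
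$$\|x^k-y^k\|\le C'\Bigl(BM^km^{-2n}+B^2\sum_{i<k}M^{k-i}m^{2(i-n)}\Bigr)\le C''(B+B^2)\,m^{2(k-n)} .\tag{9}$$
Here we used $M<m^2$. By induction, (9) holds for $k\le n-j_0$, with $j_0$ independent of $n$.

For the model we have $f=g$, $x=y$ and $B=O(r_1)$, so the term linear in $B$ is absent. If $r_1$ is small, the induction then continues to $k=n$. Thus the model orbit $X^k$ is defined up to time $n$, and $\|X^k-g\|\le Cr_1m^{k-n}$.

*Comparison.* Take $\xi=\Xi_n(y)$ and put $d^k=R_\omega^k(f+x)-X^k$. By Lemma 5, the linear parts of the two orbits both equal
$$\sum_l\Lambda_k(z^l)\lambda^f_{z^l}(y_l)u_k(z^l)e_l+O(\kappa^k).$$
So (9) gives $\|d^k\|\le C(\kappa^k+m^{2(k-n)})$. Choose $k=n-j$ with $j=\lfloor\vartheta n\rfloor$ and $\vartheta>0$ small. Then
$$M^j\|d^k\|\le C\bigl(M^j\kappa^{n-j}+(M/m^2)^j\bigr),$$
which is exponentially small in $n$.

For $i\ge k$, as long as $\|d^i\|\le r_1m^{i-n}$, we have
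$$d^{i+1}=DR_{2^i\omega}(g)\,d^i+O(m^{i-n}\|d^i\|).$$
The factors $m^{i-n}$ have bounded sum, so Gronwall's inequality gives $\|d^i\|\le CM^{i-k}\|d^k\|$. For large $n$ this keeps the proviso valid up to $i=n$. Hence $d^n$ is exponentially small, which is (7) with $W^n$.

*The limit.* After one step, the orbit defining $W_\Omega^{n+1}(\xi)$ has the form $g+x$. It satisfies the hypotheses with $f=g$ and $\Xi_n(y)=\xi$. Therefore $W^{n+1}_\Omega-W^n_\Omega=O(\kappa^n)$.

Put $W_\Omega=\lim W^n_\Omega$. Then (7) holds. The remaining properties pass to the limit from the models; (8) holds exactly with $W^n$ on the left and $W^{n+1}$ on the right. ∎

For constant $\xi=s$, the map $h_s=W_\Omega(s)$ does not depend on $\theta$ or $\Omega$, and $Rh_s=h_{\delta s}$. The formula for the models shows that
$$DW_\Omega(s)\,e_l=V_{l\Omega}(s)\,e_l .$$
Here $V_\Omega(s)\in H$ is even and continuous in $\Omega$, and it is uniformly bounded for $|s|\le r_1/2$. By Cauchy's estimates and (8),
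$$\lambda_{e(\Omega)}(V_\Omega(s))=1+O(s),\qquad L^{h_s}_{e(\Omega)}V_\Omega(s)=\rho(e(\Omega))V_{2\Omega}(\delta s).\tag{10}$$

After normalization, the curve $h_s$ parametrizes the local unstable manifold of $g$. By (F3) we can fix, once and for all, a small real $s_*\neq0$ such that $h_{s_*}$ has a superstable cycle, of period $2^p$ say. Define the bounded continuous function
$$J(\Omega)=\ell^{h_{s_*}}_{e(\Omega)}(V_\Omega(s_*)).$$

## 5. Transversality at every frequency

We need $J$ to be bounded away from zero. The tool is Thurston's push-forward of quadratic differentials, used for transversality in [15, 16]. We adapt it to quadratic-like maps and to the twist by $z$.

**Lemma 7.** *Let $h:O'\to O$ be an even, proper holomorphic map of degree two between bounded Jordan domains, with $\overline{O'}\subset O$. Suppose $0$ lies on a cycle $P$. Let $\gamma$ be a smooth Jordan curve surrounding $P$. Suppose its $d$-neighbourhood $\mathcal B$ satisfies $\mathcal B\subset O'$ and $h(\mathcal B)\cap O'=\emptyset$.*

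*For $y\in P$ put $q_0(x)=1/(x-y)$ and $q_{j+1}=h_*q_j$, where*
$$h_*q(x)=\sum_{h(x')=x}\frac{q(x')}{h'(x')^2}.$$
*Then $\sum_j\max_\gamma|q_j|\le C(O,d)$. If $V$ is even and holomorphic on $O'$, $|z|=1$ and $\ell^h_z(V)=0$, then the solution of (2) is*
$$\beta(y)=-\sum_{j\ge0}\frac{z^j}{2\pi i}\oint_\gamma\frac{q_jV}{h'}\,dx.\tag{11}$$

*Proof.* By change of variables, $\int_E|h_*q|\le\int_{h^{-1}E}|q|$ with respect to area. So each $q_j$ is integrable on $O$ and has at most simple poles, all in $P$.

The sets $h^{-j}\mathcal B$ are pairwise disjoint, and $\mathcal B$ misses $P$. The mean value inequality gives
$$\sum_j\max_\gamma|q_j|\le\frac1{\pi d^2}\sum_j\int_{h^{-j}\mathcal B}|q_0|\le\frac1{\pi d^2}\int_O|q_0|\le C(O,d).$$
In particular $q_j\to0$ on $\gamma$. The maximum principle, applied to $q_j\prod_{x'\in P}(x-x')$, shows that all residues of $q_j$ tend to $0$.

Put $\langle q,\beta\rangle=\sum_{x\in P}\beta(x)\operatorname{Res}_xq$. For $x\in P$, a change of variables gives $\operatorname{Res}_{h(x)}h_*q=\operatorname{Res}_x(q/h')$. Moreover
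$$z\beta(h(x))\operatorname{Res}_x(q/h')-\beta(x)\operatorname{Res}_xq=\operatorname{Res}_x(qV/h').$$
For $x\ne0$ this is (2). For $x=0$ it follows from $\beta(0)=0$, $z\beta(h(0))=V(0)$ and $V'(0)=0$. Summing over $P$,
$$z\langle q_{j+1},\beta\rangle-\langle q_j,\beta\rangle=\frac1{2\pi i}\oint_\gamma\frac{q_jV}{h'}\,dx .$$
Multiply by $z^j$ and sum over $j$ to obtain (11). ∎

We use the lemma in two situations.

**Quadratic polynomials.** For $Q(y)=y^2+c$ with $-2\le c\le0$, take $O=\{|y|<100\}$, $\gamma=\{|y|=6\}$ and $d=1$. Each $q_j$ is rational and is $O(1/y)$ at infinity. Hence
$$\oint_\gamma \frac{q_j}{Q'}\,dy=0.\tag{12}$$

**Maps near $g$.** By (F2), $|G(t)-1+bt|<1.105$ for $|t|\le2.4$. Let $O=\{|y|<1.555\}$. Since $2.4b-1-1.555>1.11$, Rouché's theorem shows that $G$ takes each value in $\overline O$ exactly once in $|t|<2.4$. These preimages satisfy $|1-bt|\le2.66$, so $|t-1|<2.1$.

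Thus $g:O'\to O$ has degree two, where $[-1,1]\subset O'$ and $\overline{O'}\subset U\cap\{|x|<1.55\}$. Take $\gamma=\{x\in O':|g(x)|=1.552\}$ and $d$ small. The same $O,\gamma,d$ serve for all superstable $h_s$ with $s$ small. For these maps, (11) gives
$$\ell^{h_s}_z(V)=0\quad\Longrightarrow\quad\max_P|\beta|\le C\|V\|,\tag{13}$$
with $C$ independent of the period.

**Proposition 8.** $\inf_{\Omega\in\mathbb R}|J(\Omega)|>0$.

*Proof.* Suppose $J(\Omega_i)\to0$. Put $h^{[k]}=h_{s_*/\delta^k}$, and let $P_k$ be its superstable cycle. Pass to a diagonal subsequence such that, for every $k$,
$$e(\Omega_i/2^k)\to\zeta_k,\qquad V_{\Omega_i/2^k}(s_*/\delta^k)\to V^{[k]}\quad\text{locally uniformly in }U.$$
The operators $L_z^h$ and the functionals $\lambda_z=\lambda_{z^2}L_z/\rho(z)$ involve only values on a compact subset of $U$. So (10) passes to the limit:
$$\|V^{[k]}\|\le C,\qquad\lambda_{\zeta_k}(V^{[k]})\to1,\qquad L^{h^{[k+1]}}_{\zeta_{k+1}}V^{[k+1]}=\rho(\zeta_{k+1})V^{[k]} .$$

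Let $\beta_k$ solve (2) for the data $(h^{[k]},V^{[k]},\zeta_k)$. By §2.3,
$$\beta_{k+1}(ax)=a\rho(\zeta_{k+1})\beta_k(x)\qquad(x\in P_k).$$
By assumption $\beta_0(0)=0$, so $\beta_k(0)=0$ for every $k$. By (13), the $\beta_k$ are uniformly bounded. But $|a\rho|\ge m/|\alpha|>1$, so the recursion forces every $\beta_k$ to vanish identically. By (2), $V^{[k]}=0$ on $P_k$.

A locally uniform limit point of $V^{[k]}$ is nonzero, since $\lambda_{\zeta_k}(V^{[k]})\to1$. It vanishes on the critical orbit of $g$, which contains the points $a^j\to0$. This contradicts the identity theorem. ∎

## 6. Proofs of the theorems

Let the family be admissible, and put
$$y=\partial_\varepsilon f_{0,0},\qquad c_1=\lambda_1^f(\partial_\mu f_0),\qquad k=n-p,\qquad\Omega=2^k\omega,\qquad z=e(\omega).$$
The real number $c_1$ is nonzero, by Lemma 5 and admissibility.

Let $\Psi$ be the function of §2.3 at $h_{s_*}$, for the frequency $\Omega$, and put $\Phi_\Omega=\Psi\circ W_\Omega$. This map is holomorphic and bounded near $s_*$ in $\mathcal A$, uniformly in $\Omega$. It satisfies
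$$\Phi_\Omega(s_*)=0,\qquad D\Phi_\Omega(s_*)e_l=J(l\Omega)e_l .$$

Let $\mu=s\delta^{-k}/c_1$, and let $|\varepsilon|\,\|y\|_k$ be bounded. Then $\mu,\varepsilon=O(m^{-k})$, so
$$f_{\mu,\varepsilon}=f_0+\mu\,\partial_\mu f_0+\varepsilon y+O(m^{-2k}).$$
Thus Proposition 6 applies. For complex $s,\varepsilon$ with $s-s_*$ and $\varepsilon\Xi_k(y)$ small, it gives
$$\Psi_n:=\Psi(R^k_\omega f_{\mu,\varepsilon})=\Phi_\Omega\bigl(s+\varepsilon\Xi_k(y)\bigr)+O(\kappa^n).\tag{14}$$
The multiplier of the $2^n$-periodic curve of $f_{\mu,\varepsilon}$ is $\Psi_n$ times a nowhere vanishing function.

Since $J(0)\ne0$, at $\varepsilon=0$ the function $\Psi_n$ has a simple zero $s_n=s_*+O(\kappa^n)$. This gives the superstable parameter $\mu_n=s_n\delta^{-k}/c_1$. At $(\mu_n,0)$, Cauchy's estimates yield
$$\partial_\mu\Psi_n=c_1\delta^k\bigl(J(0)+O(\kappa^n)\bigr),\qquad
\partial_\varepsilon\Psi_n=\sum_lJ(l\Omega)\Lambda_k(z^l)\lambda^f_{z^l}(y_l)e_l+O(\kappa^n\|y\|_k).\tag{15}$$

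### Proof of Theorem 1

*The universal functions.* Since $\rho$ is Lipschitz and $\rho(1)=\delta$, the product
$$\Theta(\Omega)=\prod_{j\ge1}\frac{\rho(e(2^{-j}\Omega))}{\delta}$$
is continuous and has no zeros. It satisfies $\Lambda_k(z)=\delta^k\Theta(2^k\omega)/\Theta(\omega)$. Define
$$S(2^p\Omega)=\left|\frac{\Theta(\Omega)J(\Omega)}{J(0)}\right|,\qquad K(\omega)=\left|\frac{\lambda^f_{e(\omega)}(V)}{c_1\Theta(\omega)}\right|.\tag{16}$$
Both are continuous. Proposition 8 gives $S>0$, and Lemma 5 gives $K>0$ almost everywhere.

By the implicit function theorem, $\Phi_\Omega(s+t\operatorname{Re}e_1)$ vanishes at $\theta$ exactly when
$$s=s_*\bigl(1+tE_\Omega(\theta,t)\bigr),\qquad\text{where}\quad E_\Omega(\theta,0)=-\frac{\operatorname{Re}(J(\Omega)e(\theta))}{s_*J(0)}.$$
The functions $E_\Omega$ are holomorphic and uniformly bounded on a fixed strip times a fixed disc.

By Proposition 8, the amplitude $I_\Omega=|J(\Omega)/(s_*J(0))|$ is bounded above and below. So for real $t$ in a fixed interval, $E_\Omega(\cdot,t)$ has exactly two critical points, and they are uniformly nondegenerate. The critical values extend holomorphically to a fixed disc in $t$. Define
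$$\Gamma_{2^p\Omega}(I_\Omega t)=t\max_\theta E_\Omega(\theta,t).$$
This germ does not depend on the family or on $\varrho$. Taking $\varrho=1$ gives a universal disc of definition. Clearly $\Gamma_{2^p\Omega}(\tau)=\tau+O(\tau^2)$.

Translation of $\theta$ by $1/2$ gives $E_\Omega(\theta+\frac12,-t)=-E_\Omega(\theta,t)$. Hence $t\min_\theta E_\Omega(\theta,t)=\Gamma_{2^p\Omega}(-I_\Omega t)$.

*Comparison with the family.* Suppose $K(\omega)>0$, and put $t=\varepsilon|\Lambda_k(z)\lambda_z^f(V)|$. Then $|\varepsilon|\,\|y\|_k\le C|t|$. After a translation of $\theta$, we have $\varepsilon\Xi_k(y)=t\operatorname{Re}e_1$.

By (14), Rouché's theorem and Cauchy's estimates, $\Psi_n(\theta)=0$ exactly when
$$\mu=\mu_n\bigl(1+tE_n(\theta,t)\bigr),\qquad E_n=E_\Omega+O(\kappa^n).$$
The estimate holds on a complex domain independent of $n$. So for large $n$, and $t$ in a fixed interval, $E_n(\cdot,t)$ also has exactly two critical points, both nondegenerate. The boundaries of the wedge are therefore analytic reducibility-loss curves, and
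$$\mu_n^\pm=\mu_n\bigl(1+\Gamma_{2^n\omega}(\pm I_\Omega t)+O(\kappa^nt)\bigr).$$
Finally, (16) and $\mu_n=s_n\delta^{-k}/c_1$ give $I_\Omega t=\tau(1+O(\kappa^n))$. This proves (1). All the estimates are locally uniform in $\omega$ on $\{K>0\}$. ∎

### Proof of Theorem 2

By (15), $\partial_\mu\Psi_n\ne0$ for large $n$. As in §2.3, the wedge exists, and $\sigma_n^+-\sigma_n^-$ is the oscillation in $\theta$ of $\partial_\varepsilon\Psi_n/\partial_\mu\Psi_n$.

The function $\rho$ has no zeros in the closed disc, so $\log|\rho|$ is harmonic. This is the equality case of Herman's subharmonicity argument [18]:
$$\int_0^1\log|\rho(e(\omega))|\,d\omega=\log|\rho(0)|=\log\alpha^2 .$$

The function $\log|\Lambda_k(e(\omega))|$ is a Birkhoff sum of a Lipschitz function under the doubling map. By the standard large deviation bound for such sums, for each $\eta>0$ the set where
$$\bigl|\log|\Lambda_k(e(\omega))|-k\log\alpha^2\bigr|>\eta k$$
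has exponentially small measure. The maps $\omega\mapsto l\omega$, $l\neq0$, preserve Lebesgue measure. By Borel–Cantelli, for almost every $\omega$,
$$|\Lambda_k(z^l)|=\alpha^{2k}e^{o(k)}\qquad\text{uniformly for }0<|l|\le k^2 .$$

The modes $|l|>k^2$ contribute $O(M^ke^{-c'k^2})$ to $\|y\|_k$, for some $c'>0$, by analyticity. The mode $l=0$ contributes $O(\delta^k)$, and $\delta<\alpha^2$. So $\|y\|_k\le\alpha^{2k}e^{o(k)}$, and (15) gives the upper bound.

For the lower bound, choose $l\ne0$ with $y_l\not\equiv0$. By Lemma 5, $\lambda^f_{z^l}(y_l)\ne0$ for almost every $\omega$. By (15) and Proposition 8, the $l$-th Fourier coefficient of $\partial_\varepsilon\Psi_n$ then has modulus $\alpha^{2k}e^{o(k)}$. The oscillation is at least this modulus. Dividing by $|\partial_\mu\Psi_n|\asymp\delta^k$ completes the proof. ∎

**Remark.** In the setting of Theorem 1, the ratio $\sigma^+_n(\omega)/\sigma^+_{n-1}(\omega)$ fails to converge for almost every $\omega$, as observed in [6]. By Theorem 2, a limit would equal $\alpha^2/\delta>1$. But $\sigma_n^+\asymp|\Lambda_n(z)|\delta^{-n}$, and almost every doubling orbit accumulates at $z=1$, where $\rho=\delta$. So $\liminf_n\sigma^+_{n+j}/\sigma^+_n$ is bounded independently of $j$, which is incompatible with such a limit.

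### Proof of Theorem 3

In the coordinate $y=\nu(\frac12-x)$, the two families become
$$Q(y)+\varepsilon V(y)\cos2\pi\theta,\qquad V=-\nu\quad\text{or}\quad V=y^2-\nu^2/4 .$$
Also $dc/d\nu=(1-\nu)/2\neq0$.

**(b)** Suppose $\ell^Q_z(1)=0$. Then (11) and (12) give $\beta\equiv0$, which contradicts (2). So $\ell_z^Q(1)\ne0$ on the unit circle. Solving (2) gives
$$\ell^Q_z(1)=z^{-N}(Q^{N-1})'(c)\,\Pi(z).$$

The function $\beta(y)=y$ solves (2) for the perturbation $(z-2)y^2+zc$. So $\ell_z^Q$ vanishes on that perturbation, and
$$\ell^Q_z\Bigl(y^2-\frac{\nu^2}4\Bigr)=\frac{\nu(z-\nu)}{2(2-z)}\,\ell^Q_z(1).\tag{17}$$

Thus $\partial_\nu\Psi=\frac{1-\nu}2\ell_1^Q(1)\ne0$, and $\partial_\varepsilon\Psi=\operatorname{Re}(\ell^Q_z(V)e_1)$ is a nonzero first harmonic. Now §2.3 gives the curves and their slopes.

**(a)** Admissibility follows from (F3). Let $f$ be the Feigenbaum polynomial, suitably rescaled, and let $Q_n$ be the superstable polynomials of its cascade. The fixed rescaling does not affect the argument. Fix $z$ with $|z|=1$.

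Apply (15) to the forcing $\operatorname{Re}(Ve_1)$, where $V$ is any even polynomial. By Proposition 8,
$$\lambda^f_z(V)=\lim_{n\to\infty}\frac{\ell_z^{Q_n}(V)}{a^k\Lambda_k(z)J(\Omega)} .\tag{18}$$
By (16), (17) and (18), it suffices to prove $\lambda_z^f(1)\ne0$.

Apply Lemma 7 to $Q_n$ and $\widetilde V=V-\ell_z^{Q_n}(V)/\ell^{Q_n}_z(1)$. By (12), the subtracted constant does not contribute to (11). So $\beta$ is bounded independently of $n$. Since $\widetilde V(0)=z\beta(Q_n(0))$, the subtracted constant is bounded too. By (18),
$$|\lambda^f_z(V)|\le C_V|\lambda^f_z(1)| .$$
It remains to find one even polynomial $V$ with $\lambda^f_z(V)\ne0$.

Fix $k$ large and put $\zeta=z^{2^k}$. By (6), $\lambda^{g_k}_\zeta(V_*)\ne0$. Let $\mathcal P\subset U\cap\mathbb R$ be the closure of the critical orbit of $g_k$. We claim that for every neighbourhood $\mathcal O\subset U$ of $\mathcal P$,
$$|\lambda_\zeta^{g_k}(F)|\le C_{\mathcal O}\sup_{\mathcal O}|F|\qquad(F\in H).\tag{19}$$

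Indeed, by (6), for each $j$ this functional is bounded in terms of the values of $F$ on finitely many sets. These are the images of $U$ under $j$-fold compositions of the maps $x\mapsto ax$ and $x\mapsto g_i(ax)$, taken in the order in which they occur in the linearization. These maps send $U$ into a fixed compact subset, so they uniformly contract its hyperbolic metric. Each image contains a point of $\mathcal P$, namely the image of $0$. For large $j$ all the images therefore lie in $\mathcal O$, which proves (19).

The compact real sets $f^j(a^k\mathcal P)$, $0\le j<2^k$, are the pairwise disjoint pieces of level $k$ of the Feigenbaum Cantor set. The even map $f$ permutes them cyclically, so their images under squaring are also disjoint. The weight $w_0$ in (5) is even and has no zero on $\mathcal P$.

By Runge's theorem in the squared variable, there is a sequence of even polynomials $V$ such that:

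- $V(a^kx)\to V_*(x)/w_0(x)$ uniformly near $\mathcal P$;
- $V\to0$ uniformly near the other pieces.

By (5), $V^{(k)}\to V_*$ uniformly near $\mathcal P$. By (6) and (19),
$$\Lambda_k(z)\lambda_z^f(V)\to\lambda^{g_k}_\zeta(V_*)\ne0 .$$
Hence $\lambda^f_z(1)\neq0$, and $K(\omega)>0$ for every $\omega$. ∎
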